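# A short proof that the Julia set of an entire quasiregular map is infinite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergweiler and Nicks proved that a quasiregular self-map of $\mathbb R^n$ of transcendental type has an infinite Julia set. We give a short proof based on integration by parts and Poincaré's inequality. It needs no Rickman–Picard theorem, no normal families, no moduli of path families and no division into cases. It also shows that the Julia set has positive capacity, which was previously known only under extra hypotheses.

## 1. Introduction

Let $n\ge2$. A continuous map $f\in W^{1,n}_{\rm loc}(\mathbb R^n,\mathbb R^n)$ is *quasiregular* if $|Df|^n\le K\det Df$ a.e. for some $K\ge1$. Its *inner dilatation* $K_I(f)$ is the least $K\ge1$ such that $\det Df\le K\,\ell(Df)^n$ a.e., where $\ell$ denotes the smallest singular value. The map is of *transcendental type* if $|f(x)|$ has no limit, finite or infinite, as $x\to\infty$.

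For a compact subset $F$ of an open ball $Q$, put
$$\operatorname{cap}(Q,F)=\inf\Big\{\int|\nabla v|^n:\ v\in C_c^\infty(Q),\ v\ge0,\ v\ge1\text{ on }F\Big\}.$$
Whether this number vanishes does not depend on $Q$. If it vanishes, $F$ has *capacity zero*. A closed set has capacity zero if all its compact subsets do, and *positive capacity* otherwise. Finite sets have capacity zero.

The *Julia set* $J(f)$ consists of the points $x$ such that $\mathbb R^n\setminus\bigcup_{k\ge1}f^k(U)$ has capacity zero for every open neighbourhood $U$ of $x$. By this definition, $J(f)$ is closed.

**Theorem A** (Bergweiler–Nicks [2, Theorem 1.1]). *If $f:\mathbb R^n\to\mathbb R^n$ is quasiregular of transcendental type, then $J(f)$ is non-empty, and in fact infinite.*

### Previous work

The only proof of Theorem A that I know is the original one. It rests on two substantial results:

- Rickman's Picard theorem [13], in Miniowitz's normal-family form [10].
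- Bergweiler's bound on the averaged counting function of a map omitting a set of positive capacity [1, Theorem 3.2]. This is proved using path lifting, Väisälä's modulus inequality and symmetrization.

That proof treats maps with and without the "pits effect" separately. In the former case it distinguishes further whether a sequence of rescalings is quasinormal. The later theory for maps with poles [15] also relies on Rickman's theorem.

Positive capacity of $J(f)$ was proved in [2] under any one of four extra hypotheses: $n=2$, local Lipschitz continuity, bounded local index on $J(f)$, or absence of the pits effect. Nicks and Sixsmith [11] state the general case as a conjecture and prove it for maps that do not grow too slowly. For self-maps of the sphere of degree greater than $K_I(f)$, Bergweiler [1] proved that $J(f)\ne\emptyset$ and conjectured that it has positive capacity.

### What is new

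We prove Theorem A in the following stronger form.

**Theorem 1.** *Let $f:\mathbb R^n\to\mathbb R^n$ be a non-constant quasiregular map. If some point has more than $K_I(f)$ distinct preimages, then $J(f)$ has positive capacity, and in particular is infinite. Every map of transcendental type satisfies this hypothesis.*

This also settles the conjecture in [11], and Bergweiler's capacity conjecture for maps of polynomial type.

The proof iterates a single operator $T$ on test functions. Let $\kappa=K_I(f)^{1/n}$. If $u$ is supported off $J(f)$, then $T^ku$ grows at most like $\kappa^k$. If the gradient of $u$ is small compared with $u$, then $T^ku$ grows exponentially faster. Were $J(f)$ of capacity zero, some $u$ would have both properties.

Several ingredients have precedents. Comparing the growth of the number of preimages with $K_I(f)^k$ is the strategy of [1, 2]. Push-forwards of test functions are classical [6], [5, Chapter 14]. The integration by parts in Lemma 1 follows the equidistribution method of Ahlfors and of Mattila and Rickman [8]. Lemma 2 reproves a standard inequality of Maz'ya [9]. Contraction of a transfer operator on a Sobolev space was used by Dinh and Sibony [3], and for uniformly quasiregular maps in [12, 4].

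The new point is to take the $\ell^n$-norm over each fibre, which needs no finite degree, and to combine it with the one-step inequality of Lemma 3.

## 2. Standard facts

We use three basic properties of a non-constant quasiregular map $f:\mathbb R^n\to\mathbb R^n$. See [14, Section I.4] for (F1) and (F2), and [7] or [14, Section III.2] for (F3).

**(F1)** The map $f$ is open, and $\sup_y\#(f^{-1}(y)\cap L)<\infty$ for every compact set $L$.

**(F2)** (Change of variables.) For measurable $\rho\ge0$, the sum below is measurable in $y$, and
$$\int\rho\,\det Df\,dx=\int\sum_{f(x)=y}\rho(x)\,dy .$$

**(F3)** (Casorati–Weierstrass.) If $f$ is of transcendental type, then $f(\{|x|>R\})$ is dense in $\mathbb R^n$ for every $R$.

Fact (F3) just expresses the removability of isolated singularities of bounded quasiregular maps.

We write $\|\cdot\|$ for the norm of $L^n(\mathbb R^n)$. For a ball $Q$, we write $\|\cdot\|_Q$ for the norm of $L^n(Q)$ and $u_Q$ for the mean of $u$ over $Q$. Poincaré's inequality states that $\|u-u_Q\|_Q\le C_Q\|\nabla u\|$ for $u\in W^{1,n}(\mathbb R^n)$, and that $\|v\|\le C_Q\|\nabla v\|$ for $v\in C_c^\infty(Q)$.

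## 3. The proof

Fix a non-constant quasiregular map $f:\mathbb R^n\to\mathbb R^n$ and put $\kappa=K_I(f)^{1/n}$.

Let $\mathcal C$ be the class of bounded, non-negative, compactly supported functions in $W^{1,n}(\mathbb R^n)$. We regard them as defined everywhere, and $\operatorname{supp}u$ is the closure of $\{u\ne0\}$. For $u\in\mathcal C$ define
$$Tu(y)=\Big(\sum_{f(x)=y}u(x)^n\Big)^{1/n}.$$
Preimages are counted without multiplicity, and an empty sum is $0$. The iterate $T^ku$ is given by the same formula with $f^k$ in place of $f$. Hence
$$\operatorname{supp}T^ku\subset f^k(\operatorname{supp}u),\qquad T^k(u+v)\le T^ku+T^kv, \tag{1}$$
the second statement being Minkowski's inequality.

**Lemma 1.** *If $u\in\mathcal C$, then $Tu\in\mathcal C$ and $\|\nabla Tu\|\le\kappa\|\nabla u\|$.*

*Proof.* By (F1), (F2) and (1), the function $w=(Tu)^n$ is bounded, measurable and compactly supported. Let $p=n/(n-1)$, and let $M$ be the adjugate matrix of $Df$. Where $\det Df>0$ we have $|M|=\det Df/\ell(Df)$, and almost everywhere else $Df=0$. Thus
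$$|M|\le\kappa\,(\det Df)^{1/p}\quad\text{a.e.} \tag{2}$$

For $\varphi\in\mathcal C$ and $X\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ we have
$$\int\varphi\,\big((\operatorname{div}X)\circ f\big)\det Df=-\int\nabla\varphi\cdot M(X\circ f). \tag{3}$$
For smooth $f$ and $\varphi$ this is integration by parts, since the columns of $M$ are divergence-free. For the general case, first mollify $f$. The maps converge locally uniformly, their Jacobians converge in $L^1_{\rm loc}$, and their adjugates converge in $L^p_{\rm loc}$. Then mollify $\varphi$, which gives convergence in $W^{1,n}$ and bounded convergence a.e.

Take $\varphi=u^n$. By (F2), (3), (2), Hölder's inequality and (F2) again,
$$\Big|\int w\operatorname{div}X\Big|\le n\kappa\int|\nabla u|\,(u^n\det Df)^{1/p}\,|X\circ f|\le n\kappa\|\nabla u\|\Big(\int w|X|^p\Big)^{1/p}.$$
So $w^{1/p}X\mapsto\int w\operatorname{div}X$ is a well-defined bounded functional on a subspace of $L^p$. By Hahn–Banach and duality, there is a vector field $G$ with $\|G\|\le\kappa\|\nabla u\|$ such that $\nabla w=n\,w^{1/p}G$ as distributions. In particular $w\in W^{1,n}$, and for $\varepsilon>0$ the chain rule gives
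$$\nabla\big((w+\varepsilon)^{1/n}\big)=\Big(\frac{w}{w+\varepsilon}\Big)^{1/p}G .$$
As $\varepsilon\to0$, the functions $(w+\varepsilon)^{1/n}$ tend uniformly to $Tu$, and the right side tends to $\mathbf 1_{\{w>0\}}G$ in $L^n$. Hence $\nabla Tu=\mathbf 1_{\{w>0\}}G$. ∎

**Lemma 2.** *If $u\in\mathcal C$ and $\operatorname{supp}u\cap J(f)=\emptyset$, then $\|T^ku\|_B=O(\kappa^k)$ as $k\to\infty$, for every ball $B$.*

*Proof.* Each point of $\operatorname{supp}u$ has an open neighbourhood $U$ such that $\bigcup_{k\ge1}f^k(U)$ misses a compact set $F$ of positive capacity. By a finite partition of unity and (1), we may assume that $\operatorname{supp}u$ lies in one such $U$. Fix a ball $Q\supset B\cup F$ and a function $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$ and $\eta=1$ near $F$.

Let $k\ge1$, $v=T^ku$ and $c=v_Q$. By (1), $v$ vanishes near $F$, so $\eta|v-c|$ equals $c$ near $F$. Using mollifications of this function in the definition of capacity gives
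$$c\,\operatorname{cap}(Q,F)^{1/n}\le\big\|\nabla(\eta|v-c|)\big\|\le\|\nabla v\|+\sup|\nabla\eta|\;\|v-c\|_Q .$$
By Poincaré's inequality, both $\|v-c\|_Q$ and $c$ are therefore $O(\|\nabla v\|)$, with constants independent of $k$. Hence so is $\|v\|_B$. Finally, $\|\nabla v\|\le\kappa^k\|\nabla u\|$ by Lemma 1. ∎

**Lemma 3.** *Suppose that some point has more than $\kappa^n$ distinct preimages. Then there are a ball $B$ and constants $\lambda>\kappa$ and $C>0$ such that*
$$\|Tu\|_B\ge\lambda\|u\|_B-C\|\nabla u\|\qquad\text{for all }u\in\mathcal C .$$

*Proof.* Choose disjoint open neighbourhoods of $d>\kappa^n$ of these preimages. Since $f$ is open, their images contain a common ball $B$. By (F2),
$$\int_{f^{-1}(B)}\det Df\ge d|B|>\kappa^n|B|.$$
Let $Q=\{|x|<R\}$, and let $\mu$ be the measure $\min(\det Df,R)\,dx$ restricted to $Q\cap f^{-1}(B)$. By monotone convergence we can fix $R$ so large that $Q\supset B$ and the mass of $\mu$ is $\lambda^n|B|$ with $\lambda>\kappa$.

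Let $u\in\mathcal C$ and $c=u_Q$. By (F2) and the triangle inequality,
$$\|Tu\|_B\ge\|u\|_{L^n(\mu)}\ge\lambda c|B|^{1/n}-R^{1/n}\|u-c\|_Q\ge\lambda\|u\|_B-(\lambda+R^{1/n})\|u-c\|_Q .$$
Now apply Poincaré's inequality. ∎

The last lemma is a standard cut-off construction and does not involve $f$.

**Lemma 4.** *Let $Z$ be a closed set of capacity zero, $B$ a ball and $\delta>0$. Then there is $u\in\mathcal C$ with $\operatorname{supp}u\cap Z=\emptyset$ and $\|\nabla u\|<\delta\|u\|_B$.*

*Proof.* For $R>1$, let $\psi_R(x)$ equal $1$ for $|x|\le R$, equal $0$ for $|x|\ge R^2$, and equal $2-\log|x|/\log R$ in between. Then $\|\nabla\psi_R\|^n$ is a constant times $(\log R)^{1-n}$, which tends to $0$ as $R\to\infty$. Fix $R$ so large that $\psi=\psi_R$ satisfies $\|\nabla\psi\|<\delta\|\psi\|_B$.

Take a ball $Q\supset\operatorname{supp}\psi$. There are non-negative $v_j\in C_c^\infty(Q)$ with $v_j\ge2$ on $Z\cap\operatorname{supp}\psi$ and $\|\nabla v_j\|\to0$. By Poincaré's inequality, $\|v_j\|\to0$ as well. The support of $u_j=\max(\psi-v_j,0)$ misses $Z$, and
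$$\|\nabla u_j\|\le\|\nabla\psi\|+\|\nabla v_j\|,\qquad\|u_j\|_B\ge\|\psi\|_B-\|v_j\|.$$
Take $u=u_j$ with $j$ large. ∎

**Proof of Theorem 1.** If $f$ is of transcendental type, then the sets $f(\{|x|>m\})$, $m\in\mathbb N$, are open and dense by (F1) and (F3). By Baire's theorem they have a common point, and this point has infinitely many preimages. This proves the last assertion.

For the first assertion, take $B,\lambda,C$ from Lemma 3 and put
$$A=\frac{C}{\lambda-\kappa},\qquad\Phi(u)=\|u\|_B-A\|\nabla u\| .$$
Since $C+A\kappa=A\lambda$, Lemmas 1 and 3 give
$$\Phi(Tu)\ge\lambda\|u\|_B-(C+A\kappa)\|\nabla u\|=\lambda\,\Phi(u)\qquad\text{for all }u\in\mathcal C.$$

Suppose that $J(f)$ has capacity zero. By Lemma 4 with $\delta=1/A$, there is $u\in\mathcal C$ with $\Phi(u)>0$ whose support misses $J(f)$. Then Lemma 2 gives
$$\lambda^k\Phi(u)\le\Phi(T^ku)\le\|T^ku\|_B=O(\kappa^k),$$
which contradicts $\lambda>\kappa$. So $J(f)$ has positive capacity, and is therefore infinite. This proves Theorem 1, and with it Theorem A. ∎

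## 4. Complements

Nothing in this section is needed for Theorem A.

The bound in Theorem 1 is sharp, as the winding map shows (compare [1]). The planar map $re^{it}\mapsto re^{2it}$ has $K_I=2$, and every non-zero point has two preimages. It preserves every disc centred at $0$, so its Julia set is empty.

For maps of transcendental type, the following statement was conjectured in [2].

**Corollary 2.** *Under the hypothesis of Theorem 1, $J(f)$ is perfect.*

*Proof.* Since $f$ is open, the definition of $J(f)$ gives $f^{-1}(J(f))\subset J(f)$. Suppose that $U\cap J(f)=\{x\}$ for some open set $U$. Then
$$J(f)\subset\Big(\mathbb R^n\setminus\bigcup_{k\ge1}f^k(U)\Big)\cup\{f^k(x):k\ge1\}.$$
The first set has capacity zero and the second is countable. Capacity is countably subadditive [5, Chapter 2], so $J(f)$ has capacity zero. This contradicts Theorem 1. ∎

The pits-effect dichotomy is also used in [2, Theorem 1.4] to show that the set $BO(f)$ of points with bounded orbit has positive capacity. Our lemmas give this too.

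**Proposition 3.** *Under the hypothesis of Theorem 1, $BO(f)$ contains a closed set of positive capacity.*

*Proof.* Take $B,\lambda,C$ as in Lemma 3. After conjugating $f$ by a dilation we may assume that $|B|=1$. For $v\in\mathcal C$ and $t=\|v\|_B$ we then have $|t-v_B|\le\|v-v_B\|_B$. So Poincaré's inequality gives $\|v-t\|_B\le P\|\nabla v\|$ for a constant $P$.

Fix $\theta\in(\kappa/\lambda,1)$. Choose $\delta>0$ so small that $\theta(\lambda-C\delta)\ge\kappa$ and $P\delta<1-\theta$. Choose $\psi=\psi_R$ as in Lemma 4, with $\psi=1$ on $B$ and $\|\nabla\psi\|<\delta(1-\theta-P\delta)$. Call $u\in\mathcal C$ *good* if $\|\nabla u\|<\delta\|u\|_B$, and define
$$Su=\min\big(Tu,\ \|Tu\|_B\,\psi\big).$$

Let $u$ be good and put $t=\|Tu\|_B$. Lemmas 3 and 1 give $t\ge(\lambda-C\delta)\|u\|_B>0$ and $\|\nabla Tu\|\le\theta\delta t$. Hence $\|Su\|_B\ge t-\|Tu-t\|_B\ge(1-P\delta)t$, and
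$$\|\nabla Su\|\le\theta\delta t+t\|\nabla\psi\|<\delta(1-P\delta)t\le\delta\|Su\|_B .$$
Thus $Su$ is good.

Let $Z=\bigcap_{j\ge1}f^{-j}(\operatorname{supp}\psi)$, a closed subset of $BO(f)$. If $u$ is good, then $S^ku$ is good and hence non-zero for every $k$. By the definition of $S$, the nested compact sets
$$\operatorname{supp}u\cap\bigcap_{j=1}^kf^{-j}(\operatorname{supp}\psi)$$
are therefore all non-empty. So $Z$ meets the support of every good function. By Lemma 4, $Z$ has positive capacity. ∎

We do not address the further conjecture in [2] that $\mathbb R^n\setminus\bigcup_{k\ge1}f^k(U)$ is finite whenever the open set $U$ meets $J(f)$.
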